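\documentclass[a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathcal F}
\newcommand{\Fs}{\mathcal F^{\#}}
\newcommand{\V}{\mathcal V(0)}
\newcommand{\cont}{\mathfrak c}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Locally minimal abelian groups without the GTG property}
\author{Claude}
\date{Autonomous unpublished manuscript}
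\maketitle

\begin{abstract}
Au\ss enhofer, Chasco, Dikranjan and Dom\'{\i}nguez characterized the abelian groups uniformly free from small subgroups (UFSS groups) as those which are locally minimal, NSS and locally GTG. They asked whether the last condition follows from the other two, or even from local minimality alone.

We show that it does not, and we determine the groups on which it can fail. An abelian group carries a locally minimal NSS topology that is not UFSS iff it is unbounded. It carries a locally minimal topology that is not locally GTG iff it is unbounded or has size at least $\cont$.

We also find the theorem that holds without the GTG hypothesis. An abelian group is locally minimal and NSS iff every sequence whose hull lies in a suitable fixed neighborhood of zero tends to zero. The NSS hypothesis can be removed too: a complete abelian group is locally minimal iff every such sequence is precompact, and for incomplete groups one adds local essentiality in the completion. No Borel criterion exists, since the locally minimal NSS norms on any countable unbounded abelian group form a complete coanalytic set.

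MSC 22A05, 54H11, 03E15, 46A16
\end{abstract}

\section{Introduction}

Let $U$ be a neighborhood of zero in a Hausdorff group $(G,\tau)$. The group is \emph{$U$-locally minimal} if $\tau$ is the only Hausdorff group topology $\sigma\le\tau$ in which $U$ is a neighborhood of zero. It is \emph{locally minimal} if this holds for some $U$. The notion is due to Morris and Pestov \cite{MP}. The case $U=G$ gives the minimal groups, which in the abelian case are precompact by the Prodanov--Stoyanov theorem \cite{PS,DPS}. Other examples are the locally compact groups and Enflo's UFSS groups \cite{E}, among them all normed spaces.

Au\ss enhofer, Chasco, Dikranjan and Dom\'{\i}nguez introduced a weak form of local convexity, the property of being locally GTG, and proved that an abelian group is UFSS iff it is locally minimal, NSS and locally GTG \cite[Theorem 5.10]{A1}. They asked whether all locally minimal abelian groups, or at least the NSS ones, are locally GTG \cite[Questions 6.2, 6.4, 6.5]{A1}. Their proposed route to a counterexample was closed by Peng \cite{Pe}, who showed that countable bounded locally minimal abelian groups are discrete; he also reports an unpublished solution by Protasov. Further structure theory is available for locally quasi-convex or locally precompact groups \cite{A2,DHP}, all of which are locally GTG. Here we answer these questions negatively and describe local minimality with no additional hypothesis.

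In Section \ref{sNSS} we attach to each sequence a set of integer combinations of its terms, its hull. By Theorem \ref{NSS}, an abelian group is locally minimal and NSS iff all sequences with hull in some fixed neighborhood of zero tend to zero. This contains \cite[Theorem 5.10]{A1}. It also shows that the Orlicz space $L_{\log}$ is locally minimal and NSS, although its only GTG neighborhood of zero is the whole space (Example \ref{Llog}). Without commutativity, a locally minimal NSS group need not even be metrizable (Example \ref{nonab}). This answers \cite[Question 6.7]{A1}.

Section \ref{sCon} determines the extent of the failure. A non-zero abelian group $G$ has a locally minimal NSS topology without proper GTG neighborhoods iff $|nG|=|G|$ for all $n$ (Theorem \ref{wdiv}). This applies, for instance, to $\Z$. Every metrizable abelian group in which no subgroup $G[n]$ is open has a finer locally minimal NSS topology that is not UFSS (Theorem \ref{refine}). Theorem \ref{coan} shows that the quantifier over sequences in Theorem \ref{NSS} cannot be avoided.

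In Section \ref{sGen} we remove the NSS hypothesis as well. Theorem \ref{main} characterizes all locally minimal abelian groups, and its proof contains the Prodanov--Stoyanov theorem as the case $U=G$. We deduce that $G$ is UFSS iff $G^\N$ is locally minimal in the uniform topology (Corollary \ref{power}). Finally, every abelian group that has a non-discrete locally minimal topology has one that is not locally GTG (Theorem \ref{all}).

For abelian groups the situation is as follows. The first horizontal implication cannot be reversed on any unbounded group. The second cannot be reversed on these groups, nor on any group of size $\ge\cont$.
$$
\begin{array}{ccccc}
\text{UFSS}&\Longrightarrow&\text{loc.\ min.\ \& NSS}&\Longleftrightarrow&\text{sequences with small hull are null}\\
\Downarrow&&\Downarrow&&\\
\text{loc.\ min.\ \& loc.\ GTG}&\Longrightarrow&\text{loc.\ min.}&\Longleftrightarrow&\text{(i) and (ii) of Theorem \ref{main}}
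\end{array}
$$

Several ideas come from earlier work. Hulls and nearly independent sequences are used in \cite[\S4.2]{A1} to build UFSS topologies. Writing each element as a long sum of small elements, as in Theorem \ref{wdiv}, is a familiar device for building groups without characters (see \cite{AHK}, and \cite{DS} for the definitive existence results). Condition (ii) of Theorem \ref{main} and the proof of its necessity come from \cite[Theorem 3.5]{A2}. The plan of Proposition \ref{core}, which first controls large multiples and then descends through the primes, follows the classical proof of the Prodanov--Stoyanov theorem \cite[\S2.7]{DPS}; see also \cite{B}.

\paragraph{Notation and terminology}
Groups are abelian, except in Example \ref{nonab} and Question \ref{qmin}, and topological groups are Hausdorff. We write $\V$ for the filter of neighborhoods of zero and $\wt G$ for the completion. A set or a sequence is \emph{precompact} if it is totally bounded. We put $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. The free abelian group $\Z^{(I)}$ has the basis $(e_i)_{i\in I}$.

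For $A\subseteq G$ and $n\in\N$ let
$$nA=\{na:a\in A\},\qquad n^{-1}A=\{x:nx\in A\},\qquad (1/n)A=\bigcap_{k=1}^nk^{-1}A,$$
and let $G[n]=n^{-1}\{0\}$. The group $G$ is \emph{bounded} if $nG=\{0\}$ for some $n$. A \emph{seminorm} is a symmetric subadditive function $G\to[0,\infty)$ vanishing at $0$. It is a \emph{norm} if it vanishes only there. The closed ball of radius $r$ about $0$ is $B_r$.

A \emph{group filter} is the filter of neighborhoods of zero of a possibly non-Hausdorff group topology. A filter base generates a group filter iff each of its members contains $O-O$ for some member $O$. For a group filter $\F$ on a topological group, its \emph{adherence}
$$\ad\F=\bigcap_{O\in\F}\overline O=\bigcap_{O\in\F,\ W\in\V}(O+W)$$
is a closed subgroup.

A topological group is \emph{NSS} if some $U\in\V$ contains no non-zero subgroup. It is \emph{UFSS} if for some $U\in\V$ the sets $(1/n)U$ form a base of $\V$. A symmetric set $U\ni0$ is \emph{GTG} if the sets $(1/n)U$ generate a group filter. Equivalently, $(1/m)U+(1/m)U\subseteq U$ for some $m$ \cite[Proposition 4.4]{A1}. Then $(1/mn)U+(1/mn)U\subseteq(1/n)U$ for all $n$, so
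\begin{equation}\label{gtg}
\text{every sum of $2^k$ elements of $(1/m^k)U$ belongs to $U$.}
\end{equation}
A topological group is \emph{locally GTG} if $\V$ has a base of GTG sets. UFSS groups are locally minimal, NSS and locally GTG.

\section{Local minimality and the NSS property}\label{sNSS}

\subsection{Determining neighborhoods}

The UFSS property measures the size of an element by its multiples. We use instead the combinations of a whole sequence.

\begin{definition}
For a sequence $\mathbf x=(x_j)$ in $G$, define $\varphi_{\mathbf x}:\Z^{(\N)}\to G$ by $\varphi_{\mathbf x}(c)=\sum_jc_jx_j$. The \emph{hull} of $\mathbf x$ is
$$[\mathbf x]=\Big\{\varphi_{\mathbf x}(c):\ \sum_j2^{-j}|c_j|\le1\Big\}.$$
A neighborhood $V$ of zero is \emph{determining} if every sequence with hull in $V$ tends to $0$.
\end{definition}

The hull contains each $2^jx_j$ and each sum $\sum_{j\in J}x_j$ with $J$ finite.

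\begin{lemma}\label{hull}
\begin{itemize}
\item[(a)] For every sequence $\mathbf x$ there is a countably based group filter which contains $[\mathbf x]$ and in whose topology $x_j\to0$.
\item[(b)] If $V$ belongs to a group filter $\F$, there are $O_j\in\F$ such that $[\mathbf x]\subseteq V$ whenever $x_j\in O_j$ for all $j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take as a base the sets $\{\varphi_{\mathbf x}(c):\sum_j2^{-j}|c_j|\le2^{-m}\}$, $m\ge0$.

(b) Choose symmetric $U_j\in\F$ with $U_0\subseteq V$ and $U_j+U_j\subseteq U_{j-1}$, and put $O_j=(1/2^j)U_j$. Each element of $[\mathbf x]$ lies in some $U_1+\dots+U_n\subseteq U_0$.
\end{proof}

\begin{lemma}\label{test}
Let $G$ be $U$-locally minimal and let $V\in\V$ satisfy $V+V\subseteq U$. If a group filter $\F$ contains $V$ and $\ad\F=\{0\}$, then $\V\subseteq\F$.
\end{lemma}

\begin{proof}
The sets $O+W$, with $O\in\F$ and $W\in\V$, define a coarser Hausdorff group topology in which $U$ is a neighborhood of zero. Hence they form a base of $\V$. All of them belong to $\F$.
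\end{proof}

\begin{theorem}\label{NSS}
For a topological abelian group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ is locally minimal and NSS;
\item[(b)] $G$ has a determining neighborhood $V$;
\item[(c)] there is $V\in\V$ such that every group filter containing $V$ contains $\V$.
\end{itemize}
Conditions (b) and (c) hold for the same neighborhoods $V$.
\end{theorem}

\begin{proof}
(a)$\Rightarrow$(c). Let $U$ witness both properties and let $V+V\subseteq U$. If a group filter $\F$ contains $V$, then $\ad\F$ is a subgroup inside $U$, hence trivial. Now Lemma \ref{test} applies.

(c)$\Rightarrow$(a). Clearly $G$ is $V$-locally minimal. If $H\subseteq V$ is a subgroup, its supersets form a group filter containing $V$. So $H\subseteq\bigcap\V=\{0\}$.

(c)$\Rightarrow$(b) follows from Lemma \ref{hull}(a).

(b)$\Rightarrow$(c). Suppose that $V\in\F$ and $W\in\V\setminus\F$. Take $O_j$ from Lemma \ref{hull}(b) and pick $x_j\in O_j\setminus W$. This sequence has hull in $V$ and does not tend to $0$.
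\end{proof}

\begin{remark}
Condition (c) passes to smaller neighborhoods. If $V$ can be chosen GTG, then (c), applied to the filter generated by the sets $(1/n)V$, says that $G$ is UFSS. This recovers \cite[Theorem 5.10]{A1}.
\end{remark}

\subsection{First counterexamples}

The hypothesis of the next lemma is an asymptotic additivity of the kind found in the Brezis--Lieb lemma \cite{BL}.

\begin{lemma}\label{hump}
Let $G$ be a normed group. Suppose that $\|s+x_j\|-\|x_j\|\to\|s\|$ for every $s\in G$ and every sequence $(x_j)$ with hull in $B_1$. Then $B_1$ is determining.
\end{lemma}

\begin{proof}
Suppose that such a sequence has $\|x_j\|>\eps>0$ for infinitely many $j$. By induction we find $j_1<j_2<\cdots$ with $\|x_{j_1}+\dots+x_{j_r}\|\ge r\eps/2$ for all $r$. This is impossible, since these sums lie in the hull.
\end{proof}

\begin{example}\label{Llog}
Let $L_{\log}$ be the Polish group of classes of measurable functions $f:[0,1]\to\R$ with
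$$\|f\|=\int_0^1\log(1+|f|)<\infty .$$
\emph{It is locally minimal and NSS, and its only GTG neighborhood of zero is $L_{\log}$ itself.}

Indeed, if $(f_j)$ has hull in $B_1$, then $\|2^jf_j\|\le1$, so $f_j\to0$ in measure. For $s\in L_{\log}$, the functions $\log(1+|s+f_j|)-\log(1+|f_j|)$ tend in measure to $\log(1+|s|)$, which also dominates their absolute values. By dominated convergence, Lemma \ref{hump} and Theorem \ref{NSS} apply.

Now let $U$ be a GTG neighborhood, with $m$ as in \eqref{gtg}, and let $f\in L_{\log}$. For an interval $J$ of length $2^{-k}$ and $1\le t\le m^k$ we have
$$\|tf1_J\|\le\|f1_J\|+2^{-k}k\log m .$$
The right side tends to $0$ as $k\to\infty$, uniformly in $J$. So for large $k$ the function $f$ is a sum of $2^k$ elements of $(1/m^k)U$, and $f\in U$.

In particular, $B_1$ is not GTG, although there is a coarsest group topology in which it is a neighborhood of zero. This answers the question following \cite[Definition 4.2]{A1}.
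\end{example}

\begin{example}\label{nonab}
Give $X=\R^{(\N)}$ the box topology, which is not first countable. The discrete multiplicative group $D=(0,\infty)^\N$ acts on $X$ coordinatewise by topological automorphisms, so $X\rtimes D$ is a topological group. Its neighborhood $U=\{x\in X:|x_i|<1\text{ for all }i\}$ contains no non-trivial subgroup. The conjugates of $U$ are the boxes $\{x\in X:|x_i|<d_i\text{ for all }i\}$, $d\in D$, and these form a base at the identity. Hence $X\rtimes D$ is $U$-locally minimal and NSS, but not metrizable.
\end{example}

\section{Locally minimal NSS topologies that are not UFSS}\label{sCon}

\subsection{Sums and local isomorphisms}

We shall build norms on free abelian groups and transport them by homomorphisms with discrete kernel. The \emph{$\ell^1$-sum} of normed groups $E_i$ is the direct sum $\bigoplus_iE_i$ with the norm $\sum_i\|x_i\|$.

\begin{lemma}\label{sum}
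If the unit ball of each $E_i$ is determining, so is the unit ball of their $\ell^1$-sum.
\end{lemma}

\begin{proof}
A sequence $(x_j)$ with hull in $B_1$ tends to $0$ in each coordinate. Therefore
$$\|s+x_j\|-\|x_j\|=\sum_{i\in\supp s}\big(\|s_i+x_{j,i}\|-\|x_{j,i}\|\big)\to\|s\|,$$
and Lemma \ref{hump} applies.
\end{proof}

\begin{lemma}\label{transfer}
Let $E$ be a normed group and let $\varphi:E\to G$ be a homomorphism with $\ker\varphi\cap B_4=\{0\}$. Then
$$\|g\|_\varphi=\inf\big(\{2\}\cup\{\|c\|:\varphi(c)=g\}\big)$$
is a norm on $G$, and $\|\varphi(c)\|_\varphi=\|c\|$ for $c\in B_2$. If the unit ball of $E$ is determining, so is that of $G$.
\end{lemma}

\begin{proof}
The formula defines a seminorm. If $c\in B_2$, every other preimage of $\varphi(c)$ has norm greater than $2$, so $\|\varphi(c)\|_\varphi=\|c\|$. Hence for $r<2$ the ball of radius $r$ in $G$ is $\varphi(B_r)$, and the seminorm is a norm.

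Let $\F$ be a group filter on $G$ containing $\varphi(B_1)$. Consider the sets $B_1\cap\varphi^{-1}(O)$, where $O\in\F$ and $O\subseteq\varphi(B_1)$. If $O'-O'\subseteq O$ and $c,d\in B_1\cap\varphi^{-1}(O')$, then $\varphi(c-d)=\varphi(b)\in O$ for some $b\in B_1$. As $\|c-d-b\|\le3$, we get $c-d=b$. So these sets generate a group filter containing $B_1$. By Theorem \ref{NSS}, each $B_r$ with $r>0$ contains one of them, and then $\varphi(B_r)\in\F$. Thus $\varphi(B_1)$ satisfies (c) of Theorem \ref{NSS}.
\end{proof}

\subsection{Topologies without proper GTG neighborhoods}

The groups in (a) below are known as $w$-divisible groups \cite{DG}. Every countable unbounded group is among them.

\begin{theorem}\label{wdiv}
For a non-zero abelian group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $|nG|=|G|$ for every $n\in\N$;
\item[(b)] $G$ has a locally minimal NSS group topology whose only GTG neighborhood of zero is $G$.
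\end{itemize}
\end{theorem}

\begin{proof}
(b)$\Rightarrow$(a). Let $U\in\V$ contain no non-zero subgroup, and choose $V\in\V$ with $V-V\subseteq(1/n)U$. Then $x\mapsto nx$ is injective on $V$. Subgroups are GTG sets, so $G$ has no proper open subgroup. Hence $V$ is infinite and generates $G$, and $|G|=|V|\le|nG|$.

(a)$\Rightarrow$(b). The cardinal $\kappa=|G|$ is infinite. We shall use the following fact:
\begin{equation}\label{choose}
\text{if $F\subseteq G$, $|F|<\kappa$ and $C\in\N$, then some $x\in G$ has $tx\notin F$ for $1\le t\le C$.}
\end{equation}
Indeed, it suffices to take $x$ with $C!\,x\notin\bigcup_{t\le C}(C!/t)F$.

For $k\in\N$ give $\Z$ the norm $|t|_k=2^{2-k}(1+|t|/k^k)$, $t\ne0$. Its unit ball is finite, hence determining. Enumerate $G\times\N$ as $(g_\alpha,k_\alpha)_{\alpha<\kappa}$. Let $E$ be the $\ell^1$-sum having, for each $\alpha$, a block of $2^{k_\alpha}$ copies of $(\Z,|\cdot|_{k_\alpha})$. If $c\in B_4$, then $|c_{\alpha,i}|\le C_\alpha:=(2k_\alpha)^{k_\alpha}$. Moreover, each block of $c$ has a zero coordinate, since otherwise that block alone would have norm greater than $4$.

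We choose the images $x_{\alpha,i}\in G$ of the basis elements by recursion on $\alpha$. The set
$$F_\alpha=\Big\{\sum_{\beta<\alpha}\sum_ic_{\beta,i}x_{\beta,i}:c\in B_4\Big\}$$
is finite if $\alpha$ is finite, and has size at most $|\alpha|$ otherwise. Put $r=2^{k_\alpha}$. By \eqref{choose}, pick $x_{\alpha,1},\dots,x_{\alpha,r-1}$ successively so that
\begin{equation}\label{generic}
tx_{\alpha,i}\notin F_\alpha+\Big\{ag_\alpha+\sum_{l<i}a_lx_{\alpha,l}:|a|,|a_l|\le2C_\alpha\Big\}\qquad(1\le t\le2C_\alpha).
\end{equation}
Define $x_{\alpha,r}$ by $\sum_{i\le r}x_{\alpha,i}=g_\alpha$. Let $\varphi:E\to G$ be the resulting homomorphism.

Let $0\ne c\in B_4$ and let $\alpha$ index its last non-zero block $(c_1,\dots,c_r)$. This block is not constant, and it contributes
$$c_rg_\alpha+\sum_{i<r}(c_i-c_r)x_{\alpha,i}$$
to $\varphi(c)$. Condition \eqref{generic}, for the largest $i$ with $c_i\ne c_r$, gives $\varphi(c)\neq0$. By Lemmas \ref{sum} and \ref{transfer} and Theorem \ref{NSS}, the norm $\|\cdot\|_\varphi$ makes $G$ locally minimal and NSS.

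Let $U$ be a GTG neighborhood, with $m$ as in \eqref{gtg}. Choose $k\ge m$ so that $U$ contains the ball of radius $2^{3-k}$. Given $g\in G$, take $\alpha$ with $(g_\alpha,k_\alpha)=(g,k)$. Since $|t|_k\le2^{3-k}$ for $1\le t\le k^k$, all $x_{\alpha,i}$ lie in $(1/m^k)U$. Their sum $g$ lies in $U$ by \eqref{gtg}.
\end{proof}

Inverse images of GTG sets under homomorphisms are GTG. So with this topology, every continuous homomorphism from $G$ to a locally GTG group is trivial.

\subsection{Finer topologies and the complexity of local minimality}

The next construction depends on a graph. Let $\mathrm{Gr}$ be the Cantor space of simple graphs with vertex set $\N$.

\begin{lemma}\label{graphs}
Let $(G,v)$ be a normed group in which no subgroup $G[n]$ is open. There are norms $v_\Gamma$ on $G$, for $\Gamma\in\mathrm{Gr}$, such that
\begin{itemize}
\item[(a)] $\Gamma\mapsto v_\Gamma(g)$ is continuous for each $g\in G$;
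\item[(b)] the topology of $v_\Gamma$ is finer than that of $v$ and is not UFSS;
\item[(c)] $(G,v_\Gamma)$ is locally minimal and NSS iff $\Gamma$ has no infinite clique.
\end{itemize}
\end{lemma}

\begin{proof}
For finite $S\subseteq\N$ let $a_\Gamma(S)$ be the largest size of a subset of $S$ spanning no edge. This function is monotone and subadditive, so
$$|c|_\Gamma=a_\Gamma(\supp c)+\sum_j2^{-j}|c_j|$$
is a norm on $\Z^{(\N)}$. Let $(E,\|\cdot\|_\Gamma)$ be the $\ell^1$-sum over $k\in\N$ of the groups $(\Z^{(\N)},\frac1k|\cdot|_\Gamma)$. Thus $E=\Z^{(\N\times\N)}$. For $i=(k,j)$ put $C_i=4k2^j$. For every $\Gamma$ we have
$$\|c\|_\Gamma\ge\rho(c):=4\sum_i|c_i|/C_i.$$

Order the pairs $i$ in type $\omega$ and choose $x_i\in G$ recursively. Let $F_i$ be the finite set of sums $\sum_{l<i}c_lx_l$ with $|c_l|\le C_l$. Since $G[C_i!]$ is not open, there is $x_i\notin G[C_i!]$ such that $C_iv(x_i)$ is less than $1$ and less than $v(f)$ for all $f\in F_i\setminus\{0\}$. Then $tx_i\notin F_i$ for $1\le t\le C_i$. Hence the kernel of $\varphi(c)=\sum c_ix_i$ meets $\{\rho\le4\}$ only in $0$. Let $v_\Gamma$ be the norm obtained from $\|\cdot\|_\Gamma$ by Lemma \ref{transfer}.

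(a) An element $g$ has at most one preimage $c$ with $\rho(c)\le2$. If there is one, then $v_\Gamma(g)=\min\{2,\|c\|_\Gamma\}$, which depends on only finitely many edges. Otherwise $v_\Gamma(g)=2$.

(b) The first assertion follows from $v(\varphi(c))\le\rho(c)\le\|c\|_\Gamma$. For the second, note that $v_\Gamma(x_{k,j})>1/k$, while $v_\Gamma(tx_{k,j})\le2/k$ for $1\le t\le2^j$. So in $(G,v_\Gamma)$ we have $(1/n)B_{2/k}\not\subseteq B_{1/k}$ for all $k,n$.

(c) Let $j_1<j_2<\cdots$ be a clique. For each $k$, the sequence $(x_{k,j_n})_n$ has hull in $B_{2/k}$ and does not tend to $0$. So no neighborhood is determining.

Now let $\Gamma$ have no infinite clique. By Lemmas \ref{sum} and \ref{transfer}, it suffices to show that a sequence $(c^n)$ in $\Z^{(\N)}$ whose hull is $|\cdot|_\Gamma$-bounded by some $k$ is eventually $0$. Since $|2^nc^n|_\Gamma\le k$, each $j\in\supp c^n$ satisfies $2^j\ge2^n/k$. If infinitely many $c^n$ are non-zero, some subsequence therefore has pairwise disjoint non-empty supports. By Ramsey's theorem their union has an infinite subset spanning no edge. Then the finite sums of this subsequence have unbounded norms, a contradiction.
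\end{proof}

\begin{theorem}\label{refine}
\begin{itemize}
\item[(a)] A metrizable abelian group $G$ has a finer locally minimal NSS group topology that is not UFSS iff no subgroup $G[n]$ is open.
\item[(b)] An abelian group has a locally minimal NSS group topology that is not UFSS iff it is unbounded.
\end{itemize}
\end{theorem}

\begin{proof}
If $U\ni0$ contains no non-zero subgroup, then $G[n]\cap(1/n)U=\{0\}$. So an NSS topology in which some $G[n]$ is open is discrete, hence UFSS. This proves necessity in both parts.

Sufficiency in (a) is Lemma \ref{graphs} for the graph without edges. For (b), give a countable unbounded subgroup $H$ the topology of Theorem \ref{wdiv} and declare $H$ open. A determining neighborhood of $H$ remains determining, and the group is not UFSS because $H$ is not.
\end{proof}

The norms on a countable group $G$ form a $G_\delta$-subset of $\R^G$, hence a Polish space. The NSS norms and the UFSS norms form Borel sets, since their definitions involve only countable quantifiers. Local minimality behaves differently.

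\begin{theorem}\label{coan}
For every countable unbounded abelian group $G$, the set of norms that make $G$ locally minimal and NSS is complete coanalytic. In particular, it is not Borel.
\end{theorem}

\begin{proof}
For each $k$, the condition that $B_{1/k}$ be determining consists of a universal quantifier over $G^\N$ followed by a Borel condition. By Theorem \ref{NSS}, our set is a countable union of coanalytic sets, hence coanalytic.

Theorem \ref{wdiv} provides a norm $v$ for which no $G[n]$ is open. By Lemma \ref{graphs}, the map $\Gamma\mapsto v_\Gamma$ continuously reduces the set of graphs without infinite cliques to our set. The well-founded trees on $\N$ form a complete coanalytic set \cite[\S\S27.A, 32.B]{K}. They reduce continuously to these graphs: identify the vertex set with $\N^{<\N}$, and join two distinct nodes when they are comparable and both lie in the tree.
\end{proof}

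\section{Local minimality of arbitrary abelian groups}\label{sGen}

\subsection{Large sets}

In the presence of small subgroups, the adherence in Lemma \ref{test} need not be trivial, and convergence has to be replaced by precompactness.

Fix a group filter $\F$ on $G$. Call $A\subseteq G$ \emph{large} if $F+A\in\F$ for some finite $F$, and \emph{thin} if $A-A$ is not large. If $G$ is a topological group, we say that $\F$ is \emph{totally bounded} when every $W\in\V$ is large.

\begin{lemma}\label{adh}
Let $\F$ be a totally bounded group filter on a complete group. Then $K=\ad\F$ is compact, and $K+W\in\F$ for every $W\in\V$.
\end{lemma}

\begin{proof}
The subgroup $K$ is closed, and $F+W\in\F$ implies $K\subseteq F+\overline W$. So $K$ is compact. Each ultrafilter containing $\F$ is Cauchy, so it converges to a point of $K$ and contains $K+W$. The intersection of these ultrafilters is $\F$.
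\end{proof}

\begin{lemma}\label{thin}
\begin{itemize}
\item[(a)] No member of $\F$ is covered by finitely many thin sets.
\item[(b)] There is a largest group filter $\Fs$ consisting of large sets. It contains $\F$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $S_1,\dots,S_r$ are thin and that their union contains the $r$-fold sum $O+\dots+O$ of some $O\in\F$. For each $i$ we can choose successively $x_{i,0},\dots,x_{i,r}\in O$ whose pairwise differences avoid $S_i-S_i$. Consider the sums $\sum_ix_{i,a_i}$ for $a\in\{0,\dots,r\}^r$. When all $a_l$ with $l\ne i$ are fixed, at most one value of $a_i$ puts the sum in $S_i$. So at most $r(r+1)^{r-1}<(r+1)^r$ tuples give a sum in the union, a contradiction.

(b) Let $A$ and $B$ be large. Some member of $\F$ is a finite union of sets $(f+A)\cap(f'+B)$, and each of these lies in a translate of $(A-A)\cap(B-B)$. So this last set is large. Hence the group filters consisting of large sets form a directed family, which contains $\F$. Its union is $\Fs$.
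\end{proof}

Let $\Lambda$ be the group $\Z^{(\N)}$ with the topology generated by all homomorphisms to $\T$ and all seminorms $\sum_jw_j|c_j|$ with $0\le w_j\to0$. In particular, the coordinate maps from $\Lambda$ to the discrete group $\Z$ are continuous.

\begin{lemma}\label{Lambda}
\begin{itemize}
\item[(a)] The sequence $(e_j)$ is precompact in $\Lambda$.
\item[(b)] If $n\in\N$ and a net satisfies $nc^\alpha\to0$ in $\Lambda$, then $c^\alpha\to0$.
\item[(c)] If $y_j\to0$ in the topology of $\F$, then $\varphi_{\mathbf y}:\Lambda\to G$ is continuous for the topology of $\Fs$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The sequence is null for each of the seminorms, and $\T$ is compact.

(b) The seminorms are homogeneous, and every homomorphism $\Z^{(\N)}\to\T$ is $n$ times another one.

(c) Let $q$ be a seminorm continuous for $\Fs$. We work in the Hausdorff completion of $(G,q)$. The image of $\F$ is totally bounded there. By Lemma \ref{adh} there are a compact subgroup $C$ and points $k_j\in C$ with $w_j=q(y_j-k_j)\to0$. Then
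$$q(\varphi_{\mathbf y}(c))\le\sum_jw_j|c_j|+q\Big(\sum_jc_jk_j\Big).$$
The homomorphism $c\mapsto\sum c_jk_j$ is continuous on $\Lambda$, because the characters of $C$ generate its topology. So both terms tend to $0$ with $c$. This suffices, since every group topology on $G$ is generated by its continuous seminorms.
\end{proof}

\subsection{The general criterion}

The next proposition is the main step.

\begin{proposition}\label{core}
Let $G$ be $U$-locally minimal and let $V\in\V$ satisfy $V+V\subseteq U$. Then every countably based group filter $\F$ containing $V$ is totally bounded.
\end{proposition}

\begin{proof}
Let $(O_j)$ be a decreasing base of $\F$. We shall twice construct a sequence $y_j\in O_j$. Each time we write
$$\varphi=\varphi_{\mathbf y},\qquad F_j=\Big\{\sum_{i<j}a_iy_i:|a_i|\le j\Big\}.$$
Call such a sequence \emph{closable} if $z=0$ whenever a net satisfies $c^\alpha\to0$ in $\Lambda$ and $\varphi(c^\alpha)\to z$ in $G$. We claim that
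\begin{equation}\label{closable}
\text{every closable sequence is precompact.}
\end{equation}
Indeed, the images under $\varphi$ of the neighborhoods of zero generate a group filter with trivial adherence. It contains $V$ by Lemma \ref{Lambda}(c). So $\varphi:\Lambda\to G$ is continuous by Lemma \ref{test}, and Lemma \ref{Lambda}(a) gives \eqref{closable}.

\medskip\noindent\emph{Step 1. For every $W\in\V$, some $n^{-1}W$ is large.}

Otherwise there is a symmetric $W\in\V$ such that no $n^{-1}(W-W)$ is large. Then all sets $t^{-1}(f+W)$ are thin. By Lemma \ref{thin}(a) we can choose $y_j\in O_j$ with $ty_j\notin F_j+W$ for $1\le t\le j$.

The set $P=\{c:\sum|c_j|/j\le1\}$ is a neighborhood of zero in $\Lambda$. Looking at the last non-zero coordinate, we see that $P\cap\varphi^{-1}(W)=\{0\}$. If $c^\alpha\to0$ and $\varphi(c^\alpha)$ converges, the differences $c^\alpha-c^\beta$ eventually lie in this intersection. So the net is eventually constant, hence eventually $0$. Thus $(y_j)$ is closable. But $y_j-y_i\notin W$ for $i<j$, contrary to \eqref{closable}.

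\medskip\noindent\emph{Step 2. Put $Z_n=\bigcap_{M\in\Fs}\overline{nM}\subseteq G$. Then $\bigcap_nZ_n=\{0\}$.}

By Step 1 the sets $nO$, with $n\in\N$ and $O\in\F$, generate a totally bounded group filter on $\wt G$. Let $K$ be its compact adherence. Suppose that $0\ne z\in\bigcap_nZ_n$. Then $z\in K$, so there is a continuous character $\chi$ of $K$ with $|\chi(z)|\ge1/4$. Here $|\cdot|$ is the distance to $0$ in $\T$.

Put $\eps=1/100$. Choose a symmetric neighborhood $W$ of zero in $\wt G$ with $|\chi|\le\eps$ on $K\cap(W+W+W)$. By Lemma \ref{adh} there are $n$ and $O\in\F$ with $nO\subseteq K+W$. For $x\in O$ choose $k_x\in K\cap(nx+W)$ and put $\psi(x)=\chi(k_x)$. Then
\begin{equation}\label{approx}
|\psi(x-y)-\psi(x)+\psi(y)|\le\eps\qquad\text{whenever }x,y,x-y\in O.
\end{equation}
We show that $A=\{x\in O:|\psi(x)|\le5\eps\}$ belongs to $\Fs$, by a doubling argument in the manner of Hyers \cite{H}. Note that $0\in A$ by \eqref{approx}.

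If $x,2x\in A$, then $2|\psi(x)|=|2\psi(x)|\le|\psi(2x)|+\eps$. Hence $x,2x,4x\in A$ implies $|\psi(x)|\le2\eps$. For $r\ge0$ and $O'\in\F$ let
$$M(r,O')=\{x\in O':2^ix\in A\text{ for }0\le i\le r\}.$$
These sets form a filter base. Given $r$ and $O'$, choose $O''\in\F$ with $2^i(O''-O'')\subseteq O\cap O'$ for $0\le i\le r$. If $x,y\in M(r+2,O'')$, then $|\psi(2^i(x-y))|\le2\eps+2\eps+\eps$ for $i\le r$, so $x-y\in M(r,O')$. Thus our sets generate a group filter.

They are also large. To see this, partition $O''$ into finitely many pieces on each of which all the functions $\psi(2^ix)$, $i\le r$, oscillate by at most $\eps$. By \eqref{approx}, each piece lies in a translate of $M(r,O')$. We conclude that $A=M(0,O)\in\Fs$.

Since $z\in Z_n$, some $x\in A$ has $nx\in z+W$. Then $k_x-z\in K\cap(W+W)$, so $|\chi(z)|\le6\eps$, a contradiction.

\medskip\noindent\emph{Step 3. A dichotomy for each prime.}

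For $n\in\N$ and a prime $p$, the sets $n^{-1}W+pO$, with $W\in\V$ and $O\in\F$, generate a group filter. Call $(n,p)$ \emph{tame} if all these sets are large, and \emph{wild} otherwise. For each wild pair we can fix a thin set
$$D_{n,p}=n^{-1}W_{n,p}+pO_{n,p}.$$
If $(n,p)$ is tame, so is every $(mn,p)$, because $(mn)^{-1}W=n^{-1}(m^{-1}W)$. Moreover,
\begin{equation}\label{tame}
Z_n\subseteq Z_{np}\qquad\text{if $(n,p)$ is tame.}
\end{equation}
Indeed, for $M\in\Fs$ take a finite $F$ with $F+M\in\F$. Then $n^{-1}W+pF+pM$ is large, and hence so is $n^{-1}W+pM$. The latter sets generate a group filter, so they belong to $\Fs$. Consequently $Z_n\subseteq npM+W+W$ for all $M\in\Fs$ and $W\in\V$, which is \eqref{tame}.

\medskip\noindent\emph{Step 4. Conclusion.}

Suppose that $\F$ is not totally bounded. Then some $W_0\in\V$ is thin. By Lemma \ref{thin}(a), choose $y_j\in O_j$ with
\begin{equation}\label{avoid}
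y_j\notin F_j+W_0,\qquad y_j\notin F_j+D_{n,p}\quad\text{for all wild $(n,p)$ with }n,p\le j.
\end{equation}
This sequence is not precompact. We shall contradict \eqref{closable} by showing that it is closable. First we prove, for each wild pair $(n,p)$:
\begin{equation}\label{wild}
\text{if $c^\alpha\to0$ in $\Lambda$ and $n\varphi(c^\alpha)$ converges in $G$, then eventually $c^\alpha\in p\Lambda$.}
\end{equation}
Take a seminorm $q$, continuous for $\F$, with $\{q\le1\}\subseteq O_{n,p}$. Since $q(y_j)\to0$, the set
$$P=\Big\{c:\sum_jq(y_j)|c_j|\le1,\ \ c_j=0\text{ for }j<\max\{n,p\}\Big\}$$
is a neighborhood of zero in $\Lambda$. Let $c\in P$ and $n\varphi(c)\in(1/p)W_{n,p}$. We claim that $c\in p\Lambda$.

If not, let $j$ be the last index with $p\nmid c_j$, and choose $1\le u<p$ with $uc_j\equiv1\pmod p$. Write $uc=b+pd$ with $0\le b_i<p$. Then $|d_i|\le|c_i|$ for all $i$, so $\varphi(-d)\in O_{n,p}$ and
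$$\varphi(b)=u\varphi(c)+p\varphi(-d)\in D_{n,p}.$$
Now $b_j=1$, $b_i=0$ for $i>j$, and $n,p\le j$. So $y_j\in F_j+D_{n,p}$, contrary to \eqref{avoid}. This proves the claim.

For a net as in \eqref{wild}, the claim gives $c^\alpha-c^\beta\in p\Lambda$ for all $\alpha,\beta$ beyond some index. Each fixed coordinate of $c^\beta$ is eventually $0$, so $c^\alpha\in p\Lambda$ for these $\alpha$. This proves \eqref{wild}.

Finally, let $c^\alpha\to0$ and $\varphi(c^\alpha)\to z$. Fix $N\in\N$, and let $n$ be the largest divisor of $N$ such that eventually $c^\alpha\in n\Lambda$. Write $c^\alpha=nd^\alpha$. By Lemma \ref{Lambda}(b) we have $d^\alpha\to0$. Since $n\varphi(d^\alpha)\to z$, Lemma \ref{Lambda}(c) gives $z\in Z_n$. By \eqref{wild} for $(d^\alpha)$ and the maximality of $n$, the pair $(n,p)$ is tame for each prime $p$ dividing $N/n$. So are then all pairs $(mn,p)$, and repeated use of \eqref{tame} gives $z\in Z_N$. As $N$ was arbitrary, $z=0$ by Step 2.
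\end{proof}

\begin{theorem}\label{main}
A topological abelian group $G$ is locally minimal iff there is a neighborhood $V$ of zero in $\wt G$ such that
\begin{itemize}
\item[(i)] every sequence in $G$ with hull in $V$ is precompact;
\item[(ii)] every non-zero compact subgroup of $\wt G$ contained in $V$ meets $G\setminus\{0\}$.
\end{itemize}
For complete $G$, condition (ii) is automatic.
\end{theorem}

\begin{proof}
Let $G$ be $U$-locally minimal and choose $V$ with $G\cap(V+V)\subseteq U$. If a sequence has hull in $V$, the filter of Lemma \ref{hull}(a) is totally bounded by Proposition \ref{core}. Each member of that filter contains a tail of the sequence, so (i) holds.

For (ii), let $N\subseteq V$ be a compact subgroup with $N\cap G=\{0\}$. The sets $G\cap(N+W)$, for open neighborhoods $W$ of zero in $\wt G$, define a coarser Hausdorff group topology on $G$ in which $U$ is a neighborhood. So each closed neighborhood $W'$ of zero in $\wt G$ contains some $G\cap(N+W)$. By density $W'$ contains $N$. Hence $N=\{0\}$.

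Conversely, assume (i) and (ii). We may take $V$ closed. Let $\F$ be the neighborhood filter of a coarser Hausdorff group topology on $G$, with $V\cap G\in\F$, and take $O_j$ from Lemma \ref{hull}(b). If some $W\in\V$ were not large, we could choose $x_j\in O_j\setminus\bigcup_{i<j}(x_i+W)$, contrary to (i). So $\F$ is totally bounded, and its adherence $K$ in $\wt G$ is a compact subgroup inside $V$. The filter $\F$ has a base of sets closed in $G$, and its intersection is $\{0\}$. Thus $K\cap G=\{0\}$, and $K=\{0\}$ by (ii). Lemma \ref{adh} now gives $\V\subseteq\F$.
\end{proof}

This yields a characterization of UFSS groups which mentions neither NSS nor GTG sets.

\begin{corollary}\label{power}
A topological abelian group $G$ is UFSS iff $G^\N$ is locally minimal in the topology of uniform convergence.
\end{corollary}

\begin{proof}
If $G$ is UFSS, so is $G^\N$, since $(1/n)(V^\N)=((1/n)V)^\N$. Suppose that $G$ is not UFSS. For every symmetric $V\in\V$ there are $W\in\V$ and $g_j\in(1/2^j)V\setminus W$, $j\in\N$. Let $x_j\in G^\N$ have $g_j$ in coordinate $j$ and $0$ elsewhere. The hull of $(x_j)$ lies in $V^\N$, but $x_j-x_i\notin W^\N$ for $i\ne j$. So condition (i) fails for every neighborhood.
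\end{proof}

\subsection{Bounded groups}

Bounded NSS groups are discrete, so the constructions of Section \ref{sCon} do not apply to bounded groups. There are counterexamples among them nevertheless.

\begin{example}\label{Sp}
For a prime $p$ let
$$S_p=\Big\{x\in(\Z/p\Z)^\N:\ \|x\|=\sum_{i\in\supp x}\frac1i<\infty\Big\}.$$
This is a Polish group; for $p=2$ it is the summable ideal. \emph{It is locally minimal and not locally GTG.}

Let $(x_j)$ have hull in $B_1$. A coordinate in the support of one of $x_1,\dots,x_n$ is in the support of at least half of their $2^n$ subset sums. Averaging the norms of these sums, we find that $A=\bigcup_j\supp x_j$ satisfies $\sum_{i\in A}1/i\le2$. So the sequence lies in the subgroup $(\Z/p\Z)^A$, on which the norm induces the compact product topology. By Theorem \ref{main}, $S_p$ is locally minimal.

If $U\subseteq B_1$ were a GTG neighborhood, then $(1/p)U=\bigcap_n(1/n)U$ would be an open subgroup inside $B_1$. But an open subgroup contains all but finitely many unit vectors, and hence elements of arbitrarily large norm.
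\end{example}

The next theorem should be compared with \cite[Theorem 5.18]{A1}. The implication (b)$\Rightarrow$(c) is essentially Peng's argument \cite{Pe}, which he states for countable groups.

\begin{theorem}\label{all}
For an abelian group $G$ the following are equivalent:
\begin{itemize}
\item[(a)] $G$ has a locally minimal group topology that is not locally GTG;
\item[(b)] $G$ has a non-discrete locally minimal group topology;
\item[(c)] $G$ is unbounded or $|G|\ge\cont$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the fact that an infinite bounded group $H$ has $|H[p]|=|H|$ for some prime $p$. It follows from $|H[ab]|\le|H[a]|\,|H[b]|$.

(a)$\Rightarrow$(b) is clear.

(b)$\Rightarrow$(c). Let $mG=\{0\}$ and take a closed $V$ as in Theorem \ref{main}. Choose $U_j\in\V$ with $U_0\subseteq V$ and $U_j+U_j\subseteq U_{j-1}$, and distinct $x_j\in(1/m)U_j$, $j\in\N$. They generate an infinite subgroup inside $V$, which is precompact by (i). Its closure $K\subseteq V$ in $\wt G$ is compact and bounded. Some $K[p]$ is an infinite compact group, so $|K[p]|\ge\cont$. By (ii), $K[p]\subseteq G$.

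(c)$\Rightarrow$(a). For unbounded $G$, the topology of Theorem \ref{refine}(b) is not locally GTG, since otherwise it would be UFSS. If $G$ is bounded and $|G|\ge\cont$, then some $G[p]$ contains an algebraic copy of the $\Z/p\Z$-vector space $S_p$. Give this copy the topology of Example \ref{Sp} and declare it open. The resulting topology is not locally GTG. It is locally minimal, as is every group with an open locally minimal subgroup \cite[Proposition 2.4]{A1}.
\end{proof}

\section{Open questions}

On a countable group the topologies of Theorem \ref{refine}(b) cannot be complete, whereas $L_{\log}$ is complete.

\begin{question}
Which abelian groups have a complete locally minimal NSS group topology that is not UFSS?
\end{question}

The group of Example \ref{nonab} is not minimal, since the box topology can be weakened to the product topology.

\begin{question}\label{qmin}
Is every minimal NSS group, not necessarily abelian, metrizable?
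\end{question}

\end{document}
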